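\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\kk}{\mathbf{k}}
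\newcommand{\ee}{\mathbf{e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Evaluating modular forms on Shimura curves at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nelson expressed the values of a newform of squarefree level on a Shimura curve over $\Q$ as a lattice sum of Bessel functions with exponential decay. We give formulas with elementary weights and Gaussian decay, valid for every level and every totally real field. We then determine, for compact Shimura curves and up to the constant in the exponent, how fast a formula of this type can converge. Over $\Q$, our elementary formula attains that rate.
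\end{abstract}
\maketitle

\section{Introduction}

\subsection{Evaluating newforms}
Let $B$ be a quaternion algebra over a totally real field $F$, split at exactly one real place. Let $f_B$ be a newform on the Shimura curve attached to an Eichler order in $B$. The Hecke eigenvalues of $f_B$ are often easy to find. If $f_B$ corresponds to an elliptic curve, for instance, they are obtained by counting points. To compute the modular parametrization of that curve, or its Heegner points, one needs the values of $f_B$. Unless $B\cong M_2(\Q)$, no $q$-expansion is available to pass from the eigenvalues to the values.

Nelson \cite[Theorem 3.1]{N} solved this problem for $F=\Q$ and squarefree level. By work of Shimizu \cite{Sh} and Watson \cite{W}, the product $\overline{f_B(z_1)}f_B(z_2)$ is the Petersson product of a classical newform $f$ with a non-holomorphic theta series. Nelson unfolds this integral against an Eisenstein series. He obtains a sum over a lattice in $B$ whose weights are series of $K$-Bessel functions.

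\subsection{The role of the level, the field and the rate}
That formula has three limitations. First, the level is squarefree, because the method uses the expansion of $f$ at every cusp. How to avoid this in weight two is asked in \cite[\S3.5, Remark 5.8]{N}. Second, the base field is $\Q$, whereas the motivating problem of Darmon and Rotger \cite[\S3.2]{DR} concerns other totally real fields.

Third, the formula converges much more slowly than a $q$-expansion. The weight of a lattice point $\alpha$ decays like $\exp(-c\|\alpha\|)$. An error $e^{-D}$ thus requires on the order of $D^4$ lattice points and $D^2$ eigenvalues, where a $q$-expansion requires $D$ eigenvalues. Integrating term by term over a fundamental domain gives faster decay, but that approach is set aside in \cite[\S5.5]{N} because no closed form for the terms was known.

\subsection{Summary of results}
We prove
\begin{enumerate}
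\item[(A)] formulas with elementary weights of size $\exp(-c\|\alpha\|^2)$, for all levels, all even weights $k\geq2$ and all totally real fields, together with variants that use the expansion of $f$ only at $\infty$ (Theorems \ref{thm:Q}, \ref{thm:hecke} and \ref{thm:F}), and
\item[(B)] upper and lower bounds, matching up to the constant in the exponent, for the best possible decay of such a formula on a compact Shimura curve (Theorem \ref{thm:opt}).
\end{enumerate}

\subsubsection*{Explicit formula}
Over $\Q$ a single weight function suffices. For $s\geq0$ and $t>0$, put
\begin{equation}\label{eq:Ek}
E_k(s,t)=\frac1{8\pi^2}\left(-\frac{\partial_s+\partial_t}{4\pi}\right)^{k-1}
\left[\frac{\sin\pi s}{st}\,e^{-\pi\sqrt3\,s-2\pi t}\right].
\end{equation}
Here is the case of the discriminant function $\Delta=\sum a_\Delta(n)q^n$, to be compared with \cite[Theorem 1.1]{N}.

\begin{theorem}\label{thm:delta}
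For $y_1,y_2>0$,
\[
(y_1y_2)^6\Delta(iy_1)\Delta(iy_2)
=\sum_{n\geq1}\ \sum_{a,b,c,d\in\Z}a_\Delta(n)\,X^{12}\,E_{12}\bigl(|X|^2,\ |X|^2-ad+bc+n\bigr),
\]
where $2X=a\sqrt{y_2/y_1}+d\sqrt{y_1/y_2}+i\bigl(b/\sqrt{y_1y_2}-c\sqrt{y_1y_2}\bigr)$.
\end{theorem}

On any Shimura curve over $\Q$, the corresponding formula reaches an error $e^{-D}$ with $O(D^2)$ lattice points and $O(D)$ Fourier coefficients.

\subsubsection*{Optimal rate}
Let $H$ be the adelic height on $B^\times/F^\times$. Theorem \ref{thm:opt} says that every newform on a compact Shimura curve is given by a lattice sum with weights $O(e^{-c_1H})$, and by none with weights $O(e^{-c_2H})$. Over $\Q$ the height of a primitive $\alpha$ is comparable to $\|\alpha\|^2$, so the Gaussian decay in (A) is best possible. Over a field of degree $\ell>1$ one can do better: the optimal sum has $O(D^2)$ significant terms whatever $\ell$ is, against $O(D^{2\ell})$ lattice points in (A). For $\ell>1$ we prove that optimal weights exist, but we do not find them in closed form.

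\subsubsection*{General method}
The Shimizu integrand extends holomorphically when $\tau$ and $\bar\tau$ are treated as independent variables. The fundamental domain can then be replaced by finitely many products of segments, and on these each term integrates in elementary functions (\S\ref{sec:method}). The proof of (B) is separate (\S\ref{sec:opt}).

\subsection{Other approaches}
For two holomorphic forms, the replacement just described is Haberland's formula \cite{Ha,PP}. Cohen \cite{Coh} gives versions with segments ending at elliptic points, and reports that they are much faster than Nelson's method when both apply. For non-holomorphic integrands on $\SL_2(\Z)\backslash\HH$, the idea of separating $\tau$ from $\bar\tau$ and deforming to a product contour appears in work of Baccianti, Chandra, Eberhardt, Hartman and Mizera \cite{BCEHM}. Proposition \ref{prop:Q} below is a variant of these results. Our contribution in (A) is the extension to Hilbert modular groups and the application to Shimura curves.

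Collins \cite{Col} and Cohen \cite{Coh} compute expansions at all cusps in arbitrary level, and so make Nelson's Petersson formula usable there, with its rate unchanged. Voight and Willis \cite{VW} find Taylor expansions by numerical linear algebra, without proved error bounds. Geng \cite{Ge} obtains recurrences for Taylor coefficients on curves of genus one and two, conditional on numerically recognized initial terms.

As for (B), Beuzart-Plessis, Liu, Zhang and Zhu \cite{BLZZ} show in great generality that cusp forms can be isolated by Schwartz test functions. Theorem \ref{thm:opt} finds how fast such a function can decay in our setting. Its proof tests an operator on functions supported high in the cusp, a device used by Lindenstrauss and Venkatesh \cite{LV}.

\section{Background and notation}\label{sec:notation}

\subsection{Groups}
Let $F$ have degree $\ell$, ring of integers $\oo$, different $\mathfrak D$ and discriminant $d_F$. Write $x\mapsto x_j$ for its real embeddings, and identify $x$ with $(x_1,\dots,x_\ell)$. We put $e(x)=e^{2\pi ix}$ and $s\cdot\tau=\sum s_j\tau_j$, and we use multi-index notation for powers.

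Let $B$ be split at the first real place only, and fix $B\hookrightarrow M_2(\R)$ over that place. Let $\det$ be the reduced norm, and $\langle\alpha,\beta\rangle=\det(\alpha+\beta)-\det\alpha-\det\beta$. Let $R\subset B$ be an Eichler order of \emph{any} level $\mathfrak N$, and let $\mathfrak M$ be the product of $\mathfrak N$ and the discriminant of $B$. Set
\[
\Gamma'=R\cap\SL_2(\R),\quad
\Lambda=\SL_2(F)\cap\mat{\oo}{\mathfrak D^{-1}}{\mathfrak D}{\oo},\quad
\Gamma=\SL_2(F)\cap\mat{\oo}{\mathfrak D^{-1}}{\mathfrak{MD}}{\oo}.
\]
When $F=\Q$ we write $N,M$ for $\mathfrak N,\mathfrak M$, and $R^*$ for the lattice dual to $R$.

Let $\A$ be the adele ring of $F$, $G=\PGL_2$ and $G'=B^\times/F^\times$. Put $[G]=G(F)\backslash G(\A)$, and define $[G']$ likewise. Let $U$ be the image in $G(\A)$ of the unit group of the profinite completion of the order that defines $\Gamma$. Let $U'$ be the image in $G'(\A)$ of $\hat R^\times\times\prod_{j\geq2}B_j^\times$.

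\subsection{Newforms}
Let $k\geq2$ be even and $\kk=(k,2,\dots,2)$. Let $\pi$ be a cuspidal representation of $G(\A)$, holomorphic of weight $\kk$ and of conductor $\mathfrak M$. Let $\pi_B$ be its Jacquet--Langlands transfer \cite{JL} to $G'(\A)$. Up to scalars there is a unique $U$-invariant $\phi\in\pi$ of weight $\kk$, and a unique $U'$-invariant $\phi_B\in\pi_B$ of weight $k$. With $\sigma_{x+iy}=y^{-1/2}\mat yx01$ and $\tau=u+iv\in\HH^\ell$, put
\[
f_B(z)=y^{-k/2}\phi_B(\sigma_z),\qquad
f(\tau)=v^{-\kk/2}\phi(\sigma_\tau)=\sum_{0\ll\nu\in\oo}a_f(\nu)e(\nu\cdot\tau).
\]
A \emph{newform} on $\Gamma'$ is a nonzero function $f_B$ that arises in this way. We take $a_f(1)=1$, so that the $a_f(\nu)$ are the Hecke eigenvalues, which are real. As in \cite{N}, we scale $f_B$ so that
\[
\int_{\Gamma'\backslash\HH}y^k|f_B|^2\,\frac{dx\,dy}{y^2}
=\int_{\Gamma\backslash\HH^\ell}v^{\kk}|f|^2\,d\mu,\qquad d\mu=\prod_j\frac{du_j\,dv_j}{v_j^2}.
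\]
Then $f_B$ is determined, up to a scalar of modulus one, by
\[
\cK(z_1,z_2)=(y_1y_2)^{k/2}\,\overline{f_B(z_1)}f_B(z_2).
\]

\subsection{The theta series}
For $\xi=\mat abcd\in M_2(\R)$ put
\[
X(\xi)=\tfrac12\bigl(a+d+i(b-c)\bigr),\quad Y(\xi)=\tfrac12\bigl(a-d+i(b+c)\bigr),\quad P=|X|^2+|Y|^2,
\]
so that $\det=|X|^2-|Y|^2$. Fix $z_1,z_2\in\HH$. For $\alpha\in B$, let $X_\alpha$ and $Y_\alpha$ be the values of $X$ and $Y$ at $\sigma_{z_1}^{-1}\alpha\sigma_{z_2}$, and put
\[
s_\alpha=\bigl(|X_\alpha|^2,(\det\alpha)_2,\dots,(\det\alpha)_\ell\bigr),\qquad
t_\alpha=\bigl(|Y_\alpha|^2,0,\dots,0\bigr).
\]
Write $|s|=\sum s_j$ for $s\in\R_{\geq0}^\ell$. Then $\|\alpha\|^2=|s_\alpha+t_\alpha|$ is a positive definite quadratic form on $B\otimes_\Q\R$. Define
\[
\theta(\tau)=\frac{v_1}2\sum_{\alpha\in R}X_\alpha^k\,e(s_\alpha\cdot\tau-t_\alpha\cdot\bar\tau).
\]

\begin{proposition}\label{prop:shimizu}
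The function $\theta$ has weight $\kk$ under $\Gamma$, and
\[
\cK(z_1,z_2)=\int_{\Gamma\backslash\HH^\ell}v^{\kk}\,\overline{f}\,\theta\,d\mu .
\]
\end{proposition}
For $F=\Q$ and any $N$, this is \cite[Theorem 5.2]{N}. In Appendix \ref{app:shimizu} we deduce the remaining cases from Shimizu's theorem.

\subsection{Coefficients}
For $\gamma=\mat abcd\in\SL_2(F)$ with $c\neq0$, and $\alpha\in B$, define the Gauss sum
\[
\cG_\gamma(\alpha)=\frac{(-1)^{\ell-1}\Nm(c)^2}{d_F^2\Nm\mathfrak M}\
\operatorname*{mean}_{r\in R}\ e\left(\Tr\frac{a\det r+\langle r,\alpha\rangle+d\det\alpha}{c}\right).
\]
The function being averaged is periodic in $r$. For $c=0$, put $\cG_\gamma(\alpha)=\Nm(a)^2e(\Tr(bd\det\alpha))1_{aR}(\alpha)$. Each $\cG_\gamma$ is bounded and is supported on a lattice. For $\delta\in\SL_2(F)$, put
\[
b_\delta(\alpha,\nu)=\sum_{\gamma\in\Gamma\backslash\Lambda\delta}\cG_\gamma(\alpha)\,\overline{a_{f|\gamma}(\nu)},
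\qquad\text{where}\quad f|_{\kk}\gamma=\sum_\nu a_{f|\gamma}(\nu)e(\nu\cdot\tau).
\]
Here $\nu$ runs over the totally positive elements of a fractional ideal, and $b_\delta$ grows at most polynomially in $\Tr\nu$.

Let $F=\Q$. Then $b_1(\alpha,\nu)$ vanishes unless
\begin{equation}\label{eq:support}
\alpha\in R^*,\qquad \nu\in M^{-1}\Z_{>0},\qquad \nu-\det\alpha\in\Z .
\end{equation}
To see the first condition, translate $r$ by $cR$. To see the last, replace $\gamma$ by $\gamma\mat1101$, which multiplies each term by $e(\det\alpha-\nu)$.

\section{Explicit formulas}\label{sec:formulas}
Implied constants may depend on $R$ and $f$.

\subsection{Main formula over $\Q$}

\begin{theorem}\label{thm:Q}
Let $F=\Q$. For every level $N$ and all $z_1,z_2\in\HH$,
\[
\cK(z_1,z_2)=\sum_{\alpha\in R^*}\ \sum_{\nu>0}b_1(\alpha,\nu)\,X_\alpha^k\,E_k\bigl(|X_\alpha|^2,\ |Y_\alpha|^2+\nu\bigr).
\]
Moreover $E_k(s,t)\ll e^{-\pi\sqrt3\,s-2\pi t}$ for $s\geq0$ and $t\geq1/M$.
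\end{theorem}
\begin{proof} See Appendix \ref{app:proofs}. \end{proof}

\begin{example}
Let $N$ be squarefree. For $d\mid M$, put $R^{(d)}=R^*\cap d^{-1}R$ and $c_f(d)=\mu((d,N))/(d\,a_f(d))$, with $\mu$ the M\"obius function. The expansions in \cite[Appendix A.1]{N} turn the theorem into
\[
\cK(z_1,z_2)=\sum_{n\geq1}a_f(n)\sum_{d\mid M}c_f(d)
\sum_{\substack{\alpha\in R^{(d)}\\ \det\alpha\in n/d+\Z}}X_\alpha^k\,E_k\Bigl(|X_\alpha|^2,\ |Y_\alpha|^2+\frac nd\Bigr).
\]
Theorem \ref{thm:delta} is the case $M=1$, $k=12$.
\end{example}

\begin{remark}
For an error $O(e^{-D})$ one keeps $O(D^2)$ values of $\alpha$ and $O(D)$ values of $\nu$. The double sum need not be evaluated pair by pair. Indeed, $b_1$ is periodic in $\alpha$, and $E_k(s,t+\nu)$ is a combination of the functions $e^{-2\pi\nu}(t+\nu)^{-j}$, $1\leq j\leq k$, with coefficients independent of $\nu$. The sums over $\nu$ are therefore values of boundedly many rational functions of degree $O(D)$. By fast multipoint evaluation, $D^{2+o(1)}$ arithmetic operations and exponentials suffice in all.
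\end{remark}

\subsection{A formula in the Hecke eigenvalues alone}
For general $N$, the coefficients $b_1$ involve all cusps. One can avoid this at the price of an integral over an interval. Define the elementary function
\[
A_k(s,r)=\int_r^{\infty}x^{k-1}e^{-4\pi sx}\,dx\qquad(s\geq1/M).
\]
For $s<1/M$, define it by the same integral with upper limit $0$.

\begin{theorem}\label{thm:hecke}
Let $F=\Q$, let $N$ be arbitrary, and let $\gamma=\mat abcd$ run over fixed representatives for $\Gamma\backslash\SL_2(\Z)$. With $w=u-i\sqrt3/2$, we have
\begin{multline*}
\cK(z_1,z_2)=\frac12\sum_{n\geq1}a_f(n)\sum_\gamma\sum_{\alpha\in R^*}\cG_\gamma(\alpha)X_\alpha^k\\
\times\int_{-1/2}^{1/2}\frac{e(w\det\alpha-n\,\gamma w)}{(cw+d)^k}\,A_k\Bigl(|X_\alpha|^2,\frac{1+iw}2\Bigr)\,du .
\end{multline*}
The terms are $O(e^{-\eps(n+\|\alpha\|^2)})$ for some $\eps>0$.
\end{theorem}
\begin{proof} See Appendix \ref{app:proofs}. \end{proof}

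\subsection{Extension to totally real fields}
Let $\ell\geq2$, and let $\HH^-$ be the lower half-plane. A \emph{box} is a product
\[
Q=\prod_j[p_j,q_j]\times\prod_j[p_j',q_j']\subset\HH^\ell\times(\HH^-)^\ell
\]
of oriented geodesic segments. All of them are compact, except that we allow $p_2=i\infty$. Put
\begin{multline*}
E_{k,Q}(s,t)=\left(-\frac{\partial_{s_1}+\partial_{t_1}}{4\pi}\right)^{k-1}\\
\prod_j\frac{\bigl(e(s_jq_j)-e(s_jp_j)\bigr)\bigl(e(-t_jq_j')-e(-t_jp_j')\bigr)}{4\pi^2s_jt_j},
\end{multline*}
with $e(s_2p_2)=0$ if $p_2=i\infty$. This is the integral over $Q$ of
\begin{equation}\label{eq:est}
\ee_{s,t}(\tau,\tau')=\Bigl(\frac{\tau_1-\tau_1'}{2i}\Bigr)^{k-1}e(s\cdot\tau-t\cdot\tau').
\end{equation}

\begin{theorem}\label{thm:F}
Let $\ell\geq2$. There is a finite list of boxes $Q_h$, matrices $\delta_h\in\SL_2(F)$ and rational numbers $r_h$, depending only on $F$, such that for all $B$, $\mathfrak N$, $k$, $f_B$, $z_1$ and $z_2$,
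\begin{equation}\label{eq:F1}
\cK(z_1,z_2)=i^\ell\sum_hr_h\sum_{\alpha\neq0}\sum_\nu b_{\delta_h}(\alpha,\nu)\,X_\alpha^k\,E_{k,Q_h}(s_\alpha,t_\alpha+\nu).
\end{equation}
In terms of the Hecke eigenvalues alone,
\begin{multline}\label{eq:F2}
\cK(z_1,z_2)=i^\ell\sum_{0\ll\nu\in\oo}a_f(\nu)\sum_hr_h\sum_{\gamma\in\Gamma\backslash\Lambda\delta_h}\sum_{\alpha\neq0}\cG_\gamma(\alpha)X_\alpha^k\\
\times\int_{Q_h}\ee_{s_\alpha,t_\alpha}(\tau,\tau')\,\frac{e(-\nu\cdot\gamma\tau')}{(c\tau'+d)^{\kk}}\,d\tau\,d\tau' .
\end{multline}
In both series the terms are $O(e^{-\eps(\Tr\nu+\|\alpha\|^2)})$ for some $\eps>0$.
\end{theorem}
\begin{proof} See Appendix \ref{app:proofs}. \end{proof}

The list is read off from the vertices of any triangulation of a Hilbert modular variety for $F$ (\S\ref{sec:hilbert}). It has to be found only once for each field; we do not tabulate it here. Suppose that $\mathfrak M=\oo$, as in the problem of Darmon and Rotger, and that $F$ has class number one. Then one may take $\delta_h\in\Lambda$, and $b_{\delta_h}(\alpha,\nu)$ is simply $1_R(\alpha)a_f(\nu)$.

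\subsection{The optimal rate}\label{sec:optstate}
Assume that $B\not\cong M_2(\Q)$, so that the Shimura curve is compact. Let $S$ be the set of places where $B$ ramifies. Fix a maximal order $\tilde R\supset R$, and put $\|\xi\|_\pp=\min\{|t|_\pp:\xi\in t\tilde R_\pp\}$. The \emph{height} of $\xi\in G'(\A)$ is
\[
H(\xi)=H_1(\xi)\prod_{\pp}H_\pp(\xi),\qquad
H_1(\xi)=\frac{P(\xi_1)}{|\det\xi_1|},\qquad
H_\pp(\xi)=\frac{\|\xi_\pp\|_\pp^2}{|\det\xi_\pp|_\pp}\quad(\pp\notin S),
\]
with $H_\pp=1$ for $\pp\in S$. Every factor is at least $1$. We have $H(\xi^{-1})=H(\xi)$ and $H(\xi\xi')\leq2H(\xi)H(\xi')$. By the Cartan decomposition, the compact set $\{H\leq D\}$ has volume
\[
\ll\sum_{\Nm\mathfrak n\leq D}\frac{D}{\Nm\mathfrak n}\cdot\Nm\mathfrak n\prod_{\pp\mid\mathfrak n}\Bigl(1+\frac1{\Nm\pp}\Bigr)\ll D^2 .
\]
Since $[G']$ is compact, it follows that only $O(D^2)$ elements $\alpha\in G'(F)$ satisfy $H(x^{-1}\alpha y)\leq D$, uniformly in $x$ and $y$.

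\begin{definition}
A \emph{kernel} for $f_B$ is a measurable function $\Psi$ on $G'(\A)$ such that, with absolute convergence,
\[
\overline{\phi_B(x)}\phi_B(y)=\sum_{\alpha\in G'(F)}\Psi(x^{-1}\alpha y)\qquad\text{for all }x,y\in G'(\A).
\]
\end{definition}

\begin{theorem}\label{thm:opt}
Let $F$ be any totally real field, let $B\not\cong M_2(\Q)$, and let $R$ have any level. There are constants $c_2>c_1>0$, independent of $k$ and $f_B$, such that
\begin{enumerate}
\item[(a)] every newform $f_B$ has a kernel with $\Psi\ll e^{-c_1H}$;
\item[(b)] no newform $f_B$ has a kernel with $\Psi\ll e^{-c_2H}$.
\end{enumerate}
\end{theorem}
\begin{proof} See \S\ref{sec:opt}. \end{proof}

\begin{remark}
Let $F=\Q$. Consider any formula for $\cK$ as a sum over $0\neq\alpha\in R^*$ in which the term of $\alpha$ is $X_\alpha^k$ times a function of $|X_\alpha|$, $|Y_\alpha|$ and the double coset $\hat R^\times\alpha\hat R^\times$. Collecting the rational multiples of each $\alpha$ turns it into a kernel, because $G'(\A)=G'(\Q)\SL_2(\R)\hat R^\times$. For primitive $\alpha\in R^*$, the product formula gives $H(\sigma_{z_1}^{-1}\alpha\sigma_{z_2})\asymp\|\alpha\|^2$. Nelson's formula has this shape and gives decay $e^{-c\sqrt H}$. Theorem \ref{thm:Q} has this shape too, since the $\cG_\gamma$ are invariant under isometries of $\hat R$. It gives the optimal decay $e^{-cH}$.
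\end{remark}

\section{A numerical example}
We check the normalizations by taking $y_1=y_2=1$ in Theorem \ref{thm:delta}. Write the right side as $\sum C(s,t)E_{12}(s,t)$. The six largest terms, evaluated by hand, are as follows.
\[
\begin{array}{c|cccccc}
(s,t)&(1,1)&(\frac54,\frac54)&(2,1)&(\frac12,\frac32)&(\frac94,\frac54)&(1,2)\\[2pt]\hline
C(s,t)&4&11753/256&-256&-1/4&3^{12}/2^9&-80\\
10^6\,C E_{12}&2.46&0.64&0.16&-0.03&-0.02&-0.02
\end{array}
\]
They add up to $3.19\cdot10^{-6}$, while $\Delta(i)^2=\bigl(\Gamma(1/4)^{24}/(2^{24}\pi^{18})\bigr)^2\approx3.1875\cdot10^{-6}$. No proof below depends on this computation.

\section{General method}\label{sec:method}
We consider holomorphic forms $\Omega=\Phi(\tau,\tau')\,d\tau\,d\tau'$ of top degree on $\HH^\ell\times(\HH^-)^\ell$ that are invariant under the diagonal action of $\Lambda$. We embed $\HH^\ell$ by $\tau\mapsto(\tau,\bar\tau)$, and we wish to compute
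\[
I(\Phi)=\int_{\Lambda\backslash\HH^\ell}\Phi(\tau,\bar\tau)\,du\,dv .
\]

\subsection{The modular group}
Let $\ell=1$. The operator $-(\partial_s+\partial_t)/4\pi$ multiplies $e(s\tau-t\tau')$ by $(\tau-\tau')/2i$. Hence \eqref{eq:Ek} and \eqref{eq:est} give
\begin{equation}\label{eq:Eint}
E_k(s,t)=\frac14\int_{-1/2}^{1/2}\int_1^\infty\ee_{s,t}\bigl(u+i\tfrac{\sqrt3}2,\,-iv\bigr)\,dv\,du .
\end{equation}

\begin{proposition}\label{prop:Q}
Suppose that $\Phi=\sum_nc_n\ee_{s_n,t_n}$, where $s_n,t_n>0$, $s_n-t_n\in\Z$, $\inf(s_n+t_n)>0$, and $\sum|c_n|e^{-\eps(s_n+t_n)}<\infty$ for all $\eps>0$. If $\Omega$ is $\SL_2(\Z)$-invariant, then
\[
I(\Phi)=2\sum_nc_nE_k(s_n,t_n)=2\sum_nc_nE_k(t_n,s_n),
\]
and both series converge absolutely.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the standard fundamental domain. Let $C$ be its bottom arc, oriented from $e^{2\pi i/3}$ to $e^{\pi i/3}$. For a holomorphic function $\Phi_0$, put
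\[
\beta(\Phi_0)=\int_C\Bigl(\int_{\bar\tau}^{-i}\Phi_0(\tau,\tau')\,d\tau'\Bigr)d\tau .
\]
Consider a single term $\ee=\ee_{s,t}$. The one-form $\eta=\bigl(\int_{\bar\tau}^{-i\infty}\ee(\tau,\tau')\,d\tau'\bigr)d\tau$ on $\HH$ decays exponentially as $v\to\infty$. It is invariant under $\tau\mapsto\tau+1$, because $s-t\in\Z$. Also $d\eta=\ee(\tau,\bar\tau)\,d\tau\wedge d\bar\tau$ and $du\wedge dv=\frac i2d\tau\wedge d\bar\tau$. By Stokes' theorem,
\[
\int_{\mathcal F}\ee(\tau,\bar\tau)\,du\,dv=\frac i2\int_C\eta=\frac i2\beta(\ee)+2E_k(s,t).
\]
In the last step we split the inner integral at $-i$, straightened $C$ in the second piece, and used \eqref{eq:Eint}.

Both $\int_{\mathcal F}|\ee|$ and $\beta(\ee)$ are $O(e^{-s-t})$. We may therefore sum over $n$, and it remains to show that $\beta(\Phi)=0$. The map $\tau\mapsto-1/\tau$ preserves $\Omega$ and fixes $-i$, so it preserves the one-form integrated in $\beta(\Phi)$. It also reverses $C$. Thus $\beta(\Phi)=-\beta(\Phi)$.

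For the second formula, apply the first to $\Phi(-\tau',-\tau)=\sum c_n\ee_{t_n,s_n}$. This function satisfies the same hypotheses. It has the same integral, since $\mathcal F$ is stable under $\tau\mapsto-\bar\tau$.
\end{proof}

\subsection{Hilbert modular groups}\label{sec:hilbert}
Let $\ell\geq2$. For $\delta\in\SL_2(F)$, write $\delta^*\Omega=\Phi_\delta\,d\tau\,d\tau'$. Call an invariant form $\Omega$ \emph{admissible} if each $\Phi_\delta$ is a series $\sum c_{s,t}\ee_{s,t}$, over countably many $s,t\in\R^\ell_{\geq0}$ with $s_2>0$ and $\inf|s+t|>0$, such that
\[
\sum|c_{s,t}|\,(1+s_2^{-1})\,e^{-\eps|s+t|}<\infty\qquad\text{for all }\eps>0 .
\]

\begin{proposition}\label{prop:F}
There are finitely many boxes $Q_h$, matrices $\delta_h\in\SL_2(F)$ and numbers $r_h\in\Q$, depending only on $F$, such that for every admissible $\Omega$,
\[
I(\Phi)=2i^\ell\sum_hr_h\int_{Q_h}\Phi_{\delta_h}\,d\tau\,d\tau' .
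\]
\end{proposition}

\begin{proof}
The argument is a form of the Alexander--Whitney approximation to the diagonal. Put $m=2\ell$. List the coordinates $\tau_j,\tau_j'$ as $w_1,\dots,w_m$ with $w_1=\tau_2$, in an order for which $\Omega=\Phi\,dw_1\wedge\dots\wedge dw_m$. If $p$ is a point of $\HH^\ell$ or a cusp, let $p^{(i)}$ be its $w_i$-coordinate.

\emph{Primitives.} Let $p_0,\dots,p_j$ be points of $\HH^\ell$, except that $p_0$ may be a cusp. Let $[p_0,\dots,p_j]$ denote the operation of integrating in $w_i$ from $p_{i-1}^{(i)}$ to $p_i^{(i)}$ along a geodesic, for $1\leq i\leq j$. On holomorphic functions we have
\begin{equation}\label{eq:cocycle}
\sum_{i=0}^{j+1}(-1)^i[p_0,\dots,\widehat{p_i},\dots,p_{j+1}]=0,
\end{equation}
because $[p_0,\dots,p_j]$ is the cup product of the one-cocycles $(p,q)\mapsto\int_{p^{(i)}}^{q^{(i)}}$. Put
\[
\Omega_{p_0\dots p_j}=\bigl([p_0,\dots,p_j]\Phi\bigr)\,dw_{j+1}\wedge\dots\wedge dw_m .
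\]
For $j<m$, let $\eta_{p_0\dots p_j}$ be obtained by integrating once more, in $w_{j+1}$, from $p_j^{(j+1)}$ to the variable point. Then $d\eta_{p_0\dots p_j}=\Omega_{p_0\dots p_j}$. These constructions are $\Lambda$-equivariant, since $\Lambda$ acts on each coordinate separately. Integration from the cusp $\infty$ divides $\ee_{s,t}$ by $2\pi is_2$. Admissibility thus shows that all these integrals converge, and that $\eta_{\mathfrak c}$ decays exponentially on Siegel sets at each cusp $\mathfrak c$.

\emph{Simplices.} By a simplex we mean either a smooth singular simplex in $\HH^\ell$, or a formal cone $\mathfrak c*\Sigma'$ on such a simplex whose first vertex is a cusp $\mathfrak c$. The boundary of a cone is $\Sigma'-\mathfrak c*\partial\Sigma'$. For a simplex $\Sigma$ with vertices $p_0,p_1,\dots$, let $\Sigma_{\geq j}$ be the face spanned by $p_j,p_{j+1},\dots$. Put
\[
I_j(\Sigma)=\int_{\Sigma_{\geq j}}\Omega_{p_0\dots p_j}\quad(\dim\Sigma=m),\qquad
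J_j(\Sigma)=\int_{\Sigma_{\geq j}}\eta_{p_0\dots p_j}\quad(\dim\Sigma=m-1).
\]
For cones and $j=0$, put instead $I_0(\mathfrak c*\Sigma')=\int_{\Sigma'}\eta_{\mathfrak c}$ and $J_0=0$. We claim that
\begin{equation}\label{eq:step}
I_j(\Sigma)=I_{j+1}(\Sigma)+(-1)^jJ_j(\partial\Sigma)\qquad(0\leq j<m).
\end{equation}
Stokes' theorem gives
\[
I_j(\Sigma)=\int_{\Sigma_{\geq j+1}}\eta_{p_0\dots p_j}+\sum_{i>j}(-1)^{i-j}J_j(\partial_i\Sigma);
\]
for cones and $j=0$ this holds by definition. Hence $I_j(\Sigma)-(-1)^jJ_j(\partial\Sigma)$ is the integral over $\Sigma_{\geq j+1}$ of
\[
\eta_{p_0\dots p_j}-\sum_{i\leq j}(-1)^{i-j}\eta_{p_0\dots\widehat{p_i}\dots p_{j+1}} .
\]
By \eqref{eq:cocycle}, the sum over $i\leq j$ is the primitive of $\Omega_{p_0\dots p_j}$ in $w_{j+1}$ based at $p_{j+1}^{(j+1)}$. The difference of the two primitives is $\Omega_{p_0\dots p_{j+1}}$. This proves \eqref{eq:step}.

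\emph{The cycle.} Choose a torsion-free subgroup $\Lambda_1\subset\Lambda$ of finite index. Removing standard cusp neighbourhoods from $\Lambda_1\backslash\HH^\ell$ leaves a compact manifold with boundary. Triangulate it smoothly, order the vertices, and lift its fundamental chain to a chain $Z_0$ in $\HH^\ell$. Modulo $\Lambda_1$ we have $\partial Z_0\equiv\sum Z_{\mathfrak c}$. Here $Z_{\mathfrak c}$ lies on the horosphere at $\mathfrak c$ and is a cycle modulo the stabilizer of $\mathfrak c$. So the boundary of $Z=Z_0-\sum\mathfrak c*Z_{\mathfrak c}$ vanishes modulo $\Lambda_1$.

By Stokes' theorem, the integral of $\Omega$ over the neighbourhood of $\mathfrak c$ is $-\int_{Z_{\mathfrak c}}\eta_{\mathfrak c}$. Together with \eqref{eq:step} and the invariance of the $J_j$, this gives
\[
\int_{\Lambda_1\backslash\HH^\ell}\Omega=I_0(Z)=I_1(Z)=\dots=I_m(Z).
\]
The left side is $i^{-\ell}I(\Phi)$ times a fixed nonzero rational number. The right side is a signed sum of the numbers $[p_0,\dots,p_m]\Phi$, one for each simplex of $Z$. If $p_0$ is a cusp, choose $\delta$ with $\delta\infty=p_0$; otherwise take $\delta=1$. Then $[p_0,\dots,p_m]\Phi=[\delta^{-1}p_0,\dots,\delta^{-1}p_m]\Phi_\delta$, which is the integral of $\Phi_\delta$ over a box.
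\end{proof}

\section{Proof of optimality}\label{sec:opt}
In this section we prove Theorem \ref{thm:opt}.

\subsection{Reduction theory}
Let $\sB\subset G$ be the upper triangular subgroup, $\sN$ its unipotent radical, and $a(t)=\mat t001$. Let $\psi$ be the character of $\A/F$ that equals $e(x)$ at each real place. Put $\hgt(n\,a(t)\kappa)=|t|_\A$ for $n\in\sN(\A)$ and $\kappa$ in the standard maximal compact subgroup. For $t>0$, let
\[
n_t(g)=\#\{\gamma\in\sB(F)\backslash G(F):\hgt(\gamma g)\geq t\}.
\]
We use three standard facts. First, $n_{t_0}\geq1$ everywhere, for some $t_0>0$. Second, $\hgt(g)\hgt(\gamma g)\leq1$ for $\gamma\in G(F)\setminus\sB(F)$. Third, $\max_\gamma\hgt(\gamma g)$ is a proper function on $[G]$. The last two imply that each $n_t$ is bounded.

If $\Phi$ is a function on $[G]$ with vanishing constant term and $\psi$-Whittaker coefficient $W_\Phi$, then unfolding and Parseval's identity give
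\begin{equation}\label{eq:parseval}
\int_{[G]}|\Phi|^2n_t=\int_{\sN(\A)\backslash G(\A),\ \hgt\geq t}|W_\Phi|^2 .
\end{equation}

\subsection{Existence}
We prove part (a). Let $G^\flat$ be the factor of $G(\A)$ obtained by omitting the real places $2,\dots,\ell$, and define $\sN^\flat$ likewise. In Appendix \ref{app:shimizu} we construct a theta kernel $\Theta(g;x,y)$ on $[G]\times[G']\times[G']$ with the following properties. It is square-integrable in $g$, with vanishing constant term. It satisfies
\begin{equation}\label{eq:adelic}
\langle\Theta(\,\cdot\,;x,y),\phi\rangle=C_f\,\overline{\phi_B(x)}\phi_B(y),\qquad C_f\neq0 .
\end{equation}
Its Whittaker coefficient is
\begin{equation}\label{eq:whit}
\sum_{\alpha\in G'(F)}\cW^\flat(g^\flat;x^{-1}\alpha y)\prod_{j\geq2}\cW_j(g_j),
\end{equation}
where $\cW_j$ has weight $2$ and $\cW_j(a(t))=te^{-2\pi t}1_{t>0}$. Finally, for $\kappa$ in the maximal compact subgroup of $G^\flat$,
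\begin{equation}\label{eq:Wbound}
\cW^\flat(a(t)\kappa;\xi)\ll|t|\,e^{-\pi|t_1|H_1(\xi)}\prod_\pp1_{|t_\pp|H_\pp(\xi)\leq C_\pp}.
\end{equation}
The constants $C_\pp$ do not depend on $k$ or $f$, and almost all of them equal $1$.

Let $\mathcal H$ be the span of the functions $\Theta(\,\cdot\,;x,y)$. For $\Phi\in\mathcal H$, write $W_\Phi=W_\Phi^\flat\prod_{j\geq2}\cW_j$. The next lemma is an $L^2$ version of the classical argument that a holomorphic form is determined by its first few coefficients.

\begin{lemma}\label{lem:sturm}
There is $c>0$, depending only on $F$, such that for all $\Phi\in\mathcal H$,
\[
\|\Phi\|^2\ll\int_{\sN^\flat\backslash G^\flat,\ \hgt\geq c}|W_\Phi^\flat|^2 .
\]
\end{lemma}

\begin{proof}
For $\ell=1$, take $c=t_0$ and use \eqref{eq:parseval}. Let $\ell\geq2$. The right side of \eqref{eq:parseval} equals $\int|W_\Phi^\flat|^2\,m(t/\hgt)$, where
\[
m(t)=\int_{y_j>0,\ y_2\cdots y_\ell\geq t}e^{-4\pi(y_2+\dots+y_\ell)}\,dy_2\cdots dy_\ell .
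\]
The substitution $y_j\mapsto2y_j$ shows that $m(2^{\ell-1}t)\leq2^{\ell-1}\exp(-4\pi t^{1/(\ell-1)})\,m(t)$. Put $t_1=2^{1-\ell}t_0$. Given $\eps>0$, we can therefore choose $c$ so that $m(t_0/\hgt)\leq\eps\,m(t_1/\hgt)$ wherever $\hgt<c$. Applying \eqref{eq:parseval} at $t_0$ and then at $t_1$, we get
\[
\|\Phi\|^2\leq\int|W_\Phi^\flat|^2m(t_0/\hgt)\leq m(0)\int_{\hgt\geq c}|W_\Phi^\flat|^2+\eps\,(\sup n_{t_1})\,\|\Phi\|^2 .
\]
Now take $\eps=1/(2\sup n_{t_1})$.
\end{proof}

By the lemma, $W_\Phi^\flat\mapsto C_f^{-1}\langle\Phi,\phi\rangle$ is a well-defined bounded functional on a subspace of the Hilbert space of $\psi$-equivariant functions on $\{\hgt\geq c\}\subset G^\flat$. Let $\mu$ be a vector that represents it, and put
\[
\Psi(\xi)=\int_{\sN^\flat\backslash G^\flat,\ \hgt\geq c}\cW^\flat(g;\xi)\,\overline{\mu(g)}\,dg .
\]
Apply Cauchy--Schwarz and \eqref{eq:Wbound}. In Iwasawa coordinates the measure is $|t|^{-1}d^\times t\,d\kappa$. Let $\mathfrak t$ be the ideal generated by the finite part of $t$. On the support of the integrand, $\mathfrak t$ is contained in a fixed fractional ideal, $\Nm\mathfrak t\geq\prod_\pp(H_\pp(\xi)/C_\pp)$, and $|t_1|\geq c\Nm\mathfrak t$. Hence
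\[
|\Psi(\xi)|^2\ll\sum_{\mathfrak t}e^{-2\pi c\,\Nm\mathfrak t\,H_1(\xi)}\ll e^{-2c_1H(\xi)},
\qquad c_1=\frac{\pi c}{2\prod C_\pp}.
\]
The same estimate and the count in \S\ref{sec:optstate} allow us to integrate \eqref{eq:whit} against $\bar\mu$ term by term. By \eqref{eq:adelic}, $\Psi$ is a kernel. This proves (a).

\subsection{Poincar\'e series high in the cusp}
Let $G_S=\prod_{v\in S}G(F_v)$, and let $G^S$ be the complementary factor of $G(\A)$. Identify $G^S$ with the corresponding factor of $G'(\A)$ in such a way that $U^S$ corresponds to the units of $\hat R$ away from $S$. Then
\begin{equation}\label{eq:ht}
\hgt(g\xi)\gg\hgt(g)/H(\xi)\qquad(g,\xi\in G^S).
\end{equation}
Let $\mathcal V\subset L^2([G])$ be the closed span of the cuspidal representations $\Pi$ with $\Pi_S\cong\pi_S$. Let $\pr$ be the orthogonal projection onto $\mathcal V$. We write $\rho(h)$ for right convolution by $h$.

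A \emph{seed} on $G_S$ or $G^S$ is a bounded measurable function that is $\psi$-equivariant under $\sN$ and compactly supported modulo $\sN$. Norms of seeds are $L^2$-norms modulo $\sN$. For seeds $w$ on $G_S$ and $\mu$ on $G^S$, put
\[
\cP(w,\mu)(g)=\sum_{\gamma\in\sN(F)\backslash G(F)}(w\otimes\mu)(\gamma g).
\]

\begin{lemma}\label{lem:poincare}
There are a seed $w$ on $G_S$ and a number $h_0\geq1$, depending only on $\pi_S$, such that every seed $\mu$ on $G^S$ supported in $\{\hgt\geq h_0\}$ satisfies
\[
\tfrac12\|\mu\|\leq\|\pr\cP(w,\mu)\|\leq\|\mu\| .
\]
\end{lemma}

\begin{proof}
Suppose that $w\otimes\mu$ is supported in $\{\hgt>1\}$. At each point, at most one coset of $\sB(F)$ then contributes to $\cP(w,\mu)$. Parseval's identity gives
\begin{equation}\label{eq:isom}
\|\cP(w,\mu)\|=\|w\|\,\|\mu\| .
\end{equation}
By unfolding, $\cP(w,\mu)$ is also orthogonal to the one-dimensional representations.

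We next approximate $\pr$ by a compactly supported operator. Let $\Pi_v$ be a local component of the cuspidal or continuous spectrum. If $\Pi_v$ is a principal series, induced from $|\cdot|^s$ times a unitary character, then $|\operatorname{Re}s|\leq1/4$; the stronger bound $7/64$ is \cite[Theorem 1]{BB}. For each $v\in S$ we construct $h_v\in C_c^\infty(G(F_v))$ with two properties:
\begin{itemize}
\item $\pi_v(h_v)$ is the orthogonal projection onto the new vector;
\item $\|\Pi_v(h_v)\|\leq\eta_v<1$ for all such $\Pi_v\not\cong\pi_v$.
\end{itemize}

Let $v$ be real, so that $\pi_v$ is the discrete series of weight $2$. Take an even function $\beta\geq0$ in $C_c^\infty(\R)$ with $\int\beta(x)e^{x/2}dx=1$. By inversion of the Selberg transform in weight $2$ \cite[Chapter 4]{He}, there is an $h_v$ that kills all weights other than $2$, and multiplies a weight $2$ vector of Laplace eigenvalue $\frac14-s^2$ by $\int\beta(x)e^{sx}dx$. For $\pi_v$ we have $s=1/2$. Any other $\Pi_v$ that contains weight $2$ is a principal series. So we may take $\eta_v=\int\beta(x)\cosh(x/4)\,dx<1$.

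Let $v$ be finite, with residue field of order $q$. Then $U_v$ is an Iwahori subgroup, and $\pi_v$ is one of the two unramified twists of the Steinberg representation. Let $\iota$ be the Atkin--Lehner involution, and let $\epsilon$ be its eigenvalue on the new vector; this sign distinguishes the two twists. Let $K\supset U_v$ be a conjugate of $G(\oo_v)$. With $e_{U_v}$ and $e_K$ the usual idempotents, put
\[
e_\epsilon=\tfrac12(1+\epsilon\iota)e_{U_v},\qquad h_v=e_\epsilon-e_\epsilon e_Ke_\epsilon .
\]
This acts on $\pi_v$ as required. The only other $\Pi_v$ not killed by $e_\epsilon$ are the unramified principal series. In such a representation, let $x$ be a unit $K$-fixed vector. The real number $r=\langle x,\iota x\rangle$ is a value of the spherical function, and $|r|\leq(q^{3/4}+q^{1/4})/(q+1)<1$. The operator $e_\epsilon$ projects onto $x+\epsilon\iota x$, so $h_v$ acts as $\frac12(1-\epsilon r)e_\epsilon$. This gives the second property.

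Let $h$ be a sufficiently high convolution power of $\bigotimes_{v\in S}h_v$. For $\Phi$ orthogonal to the one-dimensional representations, we then have
\begin{equation}\label{eq:approx}
\|\rho(h)\Phi\|\leq\|\pr\Phi\|+\tfrac14\|\Phi\| .
\end{equation}

The Whittaker function $W_S$ of the new vector of $\pi_S$ is square-integrable modulo $\sN$, because each local factor is $O(|t|)$ at $a(t)\kappa$ and decays rapidly as $|t|\to\infty$. Normalize $\|W_S\|=1$. Let $w$ be the restriction of $W_S$ to a set that is compact modulo $\sN$ and so large that $\langle w,W_S\rangle\geq3/4$. Then $\|w\|\leq1$, and
\[
\|\rho(h)w\|\geq|\langle\rho(h)w,W_S\rangle|=\langle w,W_S\rangle\geq\tfrac34 .
\]
Choose $h_0$ so large that \eqref{eq:isom} applies to both $w$ and $\rho(h)w$. For $\Phi=\cP(w,\mu)$ we get $\|\Phi\|\leq\|\mu\|$ and $\|\rho(h)\Phi\|=\|\cP(\rho(h)w,\mu)\|\geq\frac34\|\mu\|$. The lemma follows from \eqref{eq:approx}.
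\end{proof}

\subsection{Non-existence}
We prove part (b). Suppose that $\Psi\ll e^{-c_2H}$ is a kernel for $f_B$.

\emph{Transfer to $\PGL_2$.} By the definition of a kernel, $\rho(\overline\Psi)$ acts on $L^2([G'])$ as $\Phi\mapsto\langle\Phi,\phi_B\rangle\phi_B$. The compact group $G'_S$ acts on $\pi_B$ by a character $\chi$. For $\xi\in G^S$, put
\[
\Psi'(\xi)=\int_{G'_S}\overline{\Psi(\xi_S\xi)}\,\chi(\xi_S)\,d\xi_S .
\]
Convolve $\Psi'$ on both sides with the idempotent of $U^S\times\SO(2)$ that fixes $\phi_B$, and call the result $\Psi'$ again. Since $H$ is bi-invariant under this group, we still have $\Psi'\ll e^{-c_2H}$. Put $T=\rho(\Psi')$ and $T_D=\rho(\Psi'1_{H\leq D})$. On every unitary representation of $G^S$,
\[
\|T-T_D\|\leq\int_{H>D}|\Psi'|\ll e^{-c_2D/2}.
\]
If $\Pi$ occurs in $\mathcal V$, then $\chi\otimes\Pi^S$ occurs in $L^2([G'])$, by the Jacquet--Langlands correspondence. Hence $T$ acts on $\mathcal V$ as a nonzero multiple of the orthogonal projection onto $\pi_S\otimes\phi^S$.

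\emph{A deformation of $\phi$.} Let $\mathcal I(s)$ be the normalized induction to $\PGL_2(\R)$ of $a(t)\mapsto|t|^s$. Its weight $k$ subspace is a line. At $s_0=(k-1)/2$ this line generates $\pi_1$. For real $s$ near $s_0$, let $W_s$ be the Whittaker function on $G^S$ of the $U^S$-invariant vector of weight $k$ in
\[
\mathcal I(s)\otimes\bigotimes_{\pp\notin S}\pi_\pp .
\]
That vector is unique up to scalars, and $W_{s_0}$ is the Whittaker function of $\phi^S$. For $t>0$ at the first real place, we may normalize $W_s(a(t))$ to be the classical Whittaker function $W_{k/2,s}(4\pi t)$. As $t\to\infty$,
\begin{equation}\label{eq:asymp}
W_s(a(t))=(4\pi t)^{k/2}e^{-2\pi t}\Bigl(1+\frac{s^2-s_0^2}{4\pi t}+O(t^{-2})\Bigr).
\end{equation}
The real factor of $W_s$ also decays exponentially as $t\to-\infty$. The finite factor at $a(t)\kappa$ is polynomially bounded, and it vanishes unless $t$ lies in a fixed fractional ideal. Hence $W_s$ is square-integrable modulo $\sN$ on $\{\hgt\geq1\}$.

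By uniqueness of the vector, $T_D^*W_s=\lambda_D(s)W_s$. Here $\lambda_D(s)$ is the integral over $\{H\leq D\}$ of $\overline{\Psi'(\xi^{-1})}$ against the normalized matrix coefficient of that vector. The matrix coefficient is continuous in $s$ and is $O(H^{O(1)})$, uniformly near $s_0$. Thus $\lambda_D$ converges to a continuous function $\lambda$ as $D\to\infty$. The description of $T$ on $\mathcal V$ shows that $\lambda(s_0)\neq0$. Fix $s>s_0$ with $\lambda(s)\neq0$.

\emph{The test function.} Put $L=C_0D$ and
\[
\mathcal S=\sN(\A^S)\,\{a(t):L\leq t\leq2L\}\,\SO(2)\,U^S,
\]
with $t$ at the first real place. By \eqref{eq:ht}, we can choose $C_0$ so that $\hgt\geq h_0$ on $\mathcal S\cdot\{H\leq D\}$ for all $D\geq1$. There are only finitely many possibilities for $\pi_S$, so $C_0$ may be taken independent of $k$ and $f_B$. Let
\[
\mu=(W_s-b\,W_{s_0})1_{\mathcal S},
\]
with the scalar $b$ chosen so that $\langle\mu,W_{s_0}\rangle=0$. Then $\langle\mu,W_s\rangle=\|\mu\|^2$.

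By \eqref{eq:asymp}, the values of $W_s/W_{s_0}$ on $[L,5L/4]$ are at distance $\gg1/L$ from its values on $[7L/4,2L]$. Throughout one of these intervals, therefore, $|W_s/W_{s_0}-b|\gg1/L$. It follows that
\begin{equation}\label{eq:lower}
\|\mu\|\gg e^{-5\pi L}\qquad(L\to\infty).
\end{equation}

On the other hand, unfolding shows that $\cP(w,\mu)$ is orthogonal to $\pi_S\otimes\phi^S$. So $T\pr\cP(w,\mu)=0$. Lemma \ref{lem:poincare} applies to both $\mu$ and $T_D\mu$, and gives
\[
\tfrac12\|T_D\mu\|\leq\|T_D\pr\cP(w,\mu)\|=\|(T_D-T)\pr\cP(w,\mu)\|\ll e^{-c_2D/2}\|\mu\| .
\]
Since $T_D\mu$ is supported in $\{\hgt\geq1\}$, Cauchy--Schwarz gives
\[
|\lambda_D(s)|\,\|\mu\|^2=|\langle T_D\mu,W_s\rangle|\ll e^{-c_2D/2}\|\mu\| .
\]
Thus $\|\mu\|\ll e^{-c_2D/2}$ as $D\to\infty$. If $c_2>10\pi C_0$, this contradicts \eqref{eq:lower}. The proof of Theorem \ref{thm:opt} is complete. \qed

\appendix

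\section{Proof of formulas}\label{app:proofs}

\subsection{The theta series at other cusps}
The following lemma is the classical theta transformation formula in our notation.

\begin{lemma}\label{lem:theta}
For $\gamma\in\SL_2(F)$,
\[
\theta|_{\kk}\gamma(\tau)=\frac{v_1}2\sum_{\alpha\in B}\cG_\gamma(\alpha)X_\alpha^k\,e(s_\alpha\cdot\tau-t_\alpha\cdot\bar\tau).
\]
\end{lemma}

\begin{proof}
For $c=0$ this is a change of variables. Let $c\neq0$. On $B\otimes_\Q\R$, put $\varphi_\tau(\alpha)=v_1X_\alpha^ke(s_\alpha\cdot\tau-t_\alpha\cdot\bar\tau)$. Use the pairing $e(\Tr\langle\,,\rangle)$ and the self-dual measure, for which $R$ has covolume $d_F^2\Nm\mathfrak M$. Since $X^k$ is harmonic, the Fourier transform of $\varphi_{-1/\tau}$ is $(-1)^{\ell-1}\tau^{\kk}\varphi_\tau$.

Write $\gamma\tau=a/c-1/\tau^*$ with $\tau^*=c(c\tau+d)$. Then
\[
2\theta(\gamma\tau)=\sum_{r\in R}e\bigl(\Tr(a\det r/c)\bigr)\varphi_{-1/\tau^*}(r).
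\]
Apply Poisson summation on the cosets of a period lattice of the first factor, and call the dual variable $\alpha/c$. The lemma then follows from
\[
(\tau^*)^{\kk}\varphi_{\tau^*}(\alpha/c)=\Nm(c)^2(c\tau+d)^{\kk}\,e\bigl(\Tr(d\det\alpha/c)\bigr)\varphi_\tau(\alpha).\qedhere
\]
\end{proof}

For $\delta\in\SL_2(F)$, define a holomorphic function on $\HH^\ell\times(\HH^-)^\ell$ by
\begin{equation}\label{eq:Phi}
\Phi_\delta=\frac12\sum_{\alpha:\,X_\alpha\neq0}\ \sum_\nu b_\delta(\alpha,\nu)X_\alpha^k\,\ee_{s_\alpha,t_\alpha+\nu}.
\end{equation}
By Lemma \ref{lem:theta},
\[
\Phi_\delta(\tau,\bar\tau)\,du\,dv=\sum_{\gamma\in\Gamma\backslash\Lambda\delta}\gamma^*\bigl(v^{\kk}\,\overline f\,\theta\,d\mu\bigr).
\]
A holomorphic function of $(\tau,\tau')$ is determined by its restriction to $\tau'=\bar\tau$. Hence $\Omega=\Phi_1\,d\tau\,d\tau'$ is $\Lambda$-invariant, and $\delta^*\Omega=\Phi_\delta\,d\tau\,d\tau'$. Proposition \ref{prop:shimizu} reads
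\begin{equation}\label{eq:KI}
\cK(z_1,z_2)=I(\Phi_1).
\end{equation}
We shall also use the identity
\begin{equation}\label{eq:infty}
\sum_\nu\overline{a_{f|\gamma}(\nu)}\,e(-\nu\cdot\tau')=(c\tau'+d)^{-\kk}\sum_\nu a_f(\nu)\,e(-\nu\cdot\gamma\tau').
\end{equation}
Both of its sides equal $\overline{(f|_{\kk}\gamma)(\overline{\tau'})}$.

\subsection{Proofs of the formulas stated in \S\ref{sec:formulas}}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
By \eqref{eq:support}, the series $\Phi_1$ satisfies the hypotheses of Proposition \ref{prop:Q}. Combine the first formula there with \eqref{eq:KI}. The bound for $E_k$ follows from \eqref{eq:Eint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hecke}]
The second formula of Proposition \ref{prop:Q} gives
\[
\cK(z_1,z_2)=\sum_{\alpha:\,X_\alpha\neq0}\sum_\nu b_1(\alpha,\nu)X_\alpha^k\,E_k(t_\alpha+\nu,s_\alpha).
\]
In \eqref{eq:Eint}, replace $u$ by $-u$ and substitute $x=(v+iw)/2$. This yields
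\[
E_k(t_\alpha+\nu,s_\alpha)=\frac12\int_{-1/2}^{1/2}e\bigl((\det\alpha-\nu)w\bigr)\int_{(1+iw)/2}^\infty x^{k-1}e^{-4\pi s_\alpha x}\,dx\,du .
\]
Suppose that $s_\alpha<1/M$ and $b_1(\alpha,\nu)\neq0$. Then $\det\alpha\leq s_\alpha<\nu$, so $\det\alpha-\nu$ is a nonzero integer. Subtracting a constant from the inner integral therefore has no effect. In all cases, then, we may replace the inner integral by $A_k(s_\alpha,(1+iw)/2)$.

We have $e(w\det\alpha)A_k(s_\alpha,(1+iw)/2)\ll e^{-2\pi s_\alpha-\pi\sqrt3\,t_\alpha}$. So we may insert the definition of $b_1$, sum over $\nu$ under the integral, and apply \eqref{eq:infty} with $\tau'=w$. The points $\gamma w$ stay in a compact subset of $\HH^-$, which gives the exponential decay in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
Here $B$ is a division algebra. For $\alpha\neq0$ in a fixed lattice, $|\Nm\det\alpha|$ is thus bounded below, and so $1/(\det\alpha)_2\ll\|\alpha\|^{2\ell-2}$. Hence $\Omega$ is admissible. Apply Proposition \ref{prop:F} to \eqref{eq:KI}, and integrate \eqref{eq:Phi} term by term. This gives \eqref{eq:F1}. The bound for the terms holds because all imaginary parts are bounded away from zero on a box.

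On a box, $\tau'$ stays in a compact set, and hence so does each $\gamma\tau'$. We may therefore apply \eqref{eq:infty} before integrating. This gives \eqref{eq:F2}, with a bound of the same shape.
\end{proof}

\section{The Shimizu correspondence over totally real fields}\label{app:shimizu}
Let $B$ be a division algebra. We prove Proposition \ref{prop:shimizu} and \eqref{eq:adelic}--\eqref{eq:Wbound}. The normalization follows the method of Watson \cite{W}.

\subsection{Weil representation}
We use Waldspurger's extension $\omega$ of the Weil representation to $\GL_2(\A)$, which acts on Schwartz functions on $B_\A\times\A^\times$; see \cite[\S2.1]{YZZ}. The group $\SL_2(\A)$ acts on $\varphi(\,\cdot\,,u)$ through the Weil representation attached to $\psi$ and $(B,u\det)$. Moreover
\[
\omega(a(t))\varphi(\xi,u)=|t|\,\varphi(t\xi,u/t),\qquad \omega(z)\varphi(\xi,u)=\varphi(z\xi,u/z^2)\quad(z\text{ central}).
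\]
Fix a nonzero $\beta\geq0$ in $C_c^\infty(\R_{>0})$, and take
\begin{gather*}
\varphi_\pp=1_{R_\pp}(\xi)1_{\oo_\pp^\times}(u),\qquad
\varphi_1=u^{k/2}X(\xi)^ke^{-2\pi uP(\xi)}\beta(u),\\
\varphi_j=e^{-2\pi u\det\xi}\beta(u)\quad(j\geq2).
\end{gather*}
The vector $\varphi=\bigotimes\varphi_v$ has weight $\kk$. It is $U$-invariant, because the quadratic lattice $(R,\det)$ has level $\mathfrak M$ and square discriminant. In particular, $\theta$ has weight $\kk$ under $\Gamma$.

\subsection{The theta kernel}
Put
\[
\Theta(g;x,y)=\int_{F^\times\backslash\A^\times}\ \sum_{\alpha\in B,\ u\in F^\times}\omega(zg)\varphi\bigl(x^{-1}\alpha y,\ u\det(xy^{-1})\bigr)\,d^\times z .
\]
The terms with $\alpha=0$ vanish because $k>0$, and every other $\alpha$ is invertible. Grouping the terms by $\nu=u\det\alpha$ gives
\begin{gather*}
\Theta(g;x,y)=\sum_{\nu\in F^\times}\sum_{\alpha\in G'(F)}\cW(a(\nu)g;x^{-1}\alpha y),\\
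\cW(g;\xi)=\int_{\A^\times}\omega(g)\varphi\bigl(z\xi,\det(z\xi)^{-1}\bigr)\,d^\times z .
\end{gather*}
So $\Theta$ has no constant term in $g$, and hence decays rapidly.

The function $\cW$ is a product of local factors, and
\[
\cW_v(a(t)\kappa;\xi)=|t|_v\int_{F_v^\times}\omega(\kappa)\varphi_v\bigl(z\xi,\,t/\det(z\xi)\bigr)\,d^\times z .
\]
For suitably scaled measures, this gives the following.
\begin{itemize}
\item For $j\geq2$, we have $\cW_j(a(t);\xi)=te^{-2\pi t}1_{t>0}$.
\item If $t\det\xi>0$, then $\cW_1(a(t);\xi)=|t|\,(t/\det\xi)^{k/2}X(\xi)^ke^{-2\pi|t|H_1(\xi)}$. Otherwise it is zero.
\item The function $\cW_\pp(a(t);\cdot)$ is $|t|$ times the characteristic function of the image of $\{\xi\in R_\pp:|\det\xi|=|t|\}$.
\end{itemize}
For $\kappa\in\GL_2(\oo_\pp)$, the finitely many functions $\omega(\kappa)\varphi_\pp$ are supported on the product of a lattice and $\oo_\pp^\times$. For almost all $\pp$ they equal $\varphi_\pp$. The local integral is thus over a single coset of $\oo_\pp^\times$, on which $|t|=|\det(z\xi)|$ and $z\xi$ is bounded. Since $|X|^2\leq P$, we obtain \eqref{eq:whit} and \eqref{eq:Wbound}.

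\subsection{The lifting for newforms}
We use Shimizu's theorem in the following form \cite[Theorem 1]{Sh}, \cite[\S2.2]{YZZ}. \emph{If $\Phi$ lies in an infinite-dimensional automorphic representation of $G'(\A)$, then $g\mapsto\int_{[G']}\Theta(g;x,y)\Phi(x)\,dx$ lies in the Jacquet--Langlands transfer of that representation.}

The Whittaker coefficient of this integral is $\int_{G'(\A)}\cW(g;\xi)\Phi(y\xi^{-1})\,d\xi$. As a function of $y$, the integral therefore lies in the representation generated by $\Phi$. Uniqueness of new vectors in both variables gives
\begin{equation}\label{eq:lift}
\int_{[G']}\Theta(g;x,y)\phi_B(x)\,dx=c_0\,\phi(g)\phi_B(y)
\end{equation}
for some constant $c_0$.

The function $x\mapsto\langle\Theta(\,\cdot\,;x,y),\phi\rangle$ is $U'$-invariant of weight $-k$. It integrates to zero against every automorphic representation other than $\pi_B$: for characters because of the weight, and otherwise by Shimizu's theorem. So it is a multiple of $\overline{\phi_B}$. By \eqref{eq:lift}, the identity in \eqref{eq:adelic} holds with $C_f=c_0\|\phi\|^2/\|\phi_B\|^2$.

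\begin{lemma}\label{lem:back}
We have $c_0\neq0$, and
\[
\int_{\Gamma'\backslash\HH}\theta(\tau)\,\phi_B(\sigma_{z_1})\,\frac{dx_1\,dy_1}{y_1^2}=f(\tau)\,\phi_B(\sigma_{z_2}).
\]
\end{lemma}

\begin{proof}
Let $\nu\in\oo$ be positive at the places $j\geq2$. By the norm theorem and strong approximation, $\{\xi\in\hat R:\det\xi\in\nu\hat\oo^\times\}$ is the disjoint union of the cosets $\hat R^\times\alpha$, where $\alpha$ runs over $\Gamma'\backslash\{\alpha\in R:\det\alpha=\nu\}$. Insert the local formulas above into
\[
\int_{G'(\A)}\cW(a(\nu)\sigma_\tau;\xi)\,\phi_B(\sigma_{z_2}\xi^{-1})\,d\xi ,
\]
and substitute $\xi_1=x^{-1}\alpha\sigma_{z_2}$ with $x\in\SL_2(\R)$. The result is $v^{\kk/2}$ times the unfolded contribution of the terms with $\det\alpha=\nu$ to the integral in the lemma, up to a positive constant independent of $\nu$. For all other $\nu\in F^\times$, both quantities vanish. By \eqref{eq:lift}, the integral in the lemma is thus a positive multiple of $c_0f(\tau)\phi_B(\sigma_{z_2})$.

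It remains to compute the term $\nu=1$. The normalized matrix coefficient of $\phi_B$ at $\xi^{-1}\in\SL_2(\R)$ is $X(\xi)^{-k}$. Also $P(\xi)=\cosh r$, where $r$ is the distance from $i$ to $\xi i$. Hence that term is $\phi_B(\sigma_{z_2})\,e(u_1+\tau_2+\dots+\tau_\ell)$ times
\[
v_1\int_0^\infty e^{-2\pi v_1\cosh r}\,2\pi\sinh r\,dr=e^{-2\pi v_1}.
\]
Since $a_f(1)=1$ and $f_B\neq0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shimizu}]
Take $x=\sigma_{z_1}$ and $y=\sigma_{z_2}$. Unfolding the sum over $u$ turns $\langle\Theta(\,\cdot\,;x,y),\phi\rangle$ into
\[
\int_{\SL_2(F)\backslash\GL_2(\A)}\overline{\phi(g)}\sum_{\alpha\in B}\omega(g)\varphi(x^{-1}\alpha y,1)\,dg .
\]
The integrand vanishes unless $\det g$ is a unit at every finite place and positive at every real place. In that case $g=g_1z\,a(t)$, with $g_1\in\SL_2(\A)$, $z\in\R_{>0}^\ell$ central and $t\in\hat\oo^\times$. The integrand at $g$ is then $\prod\beta(z_j^{-2})$ times a function of $g_1$. By strong approximation for $\SL_2$, the integral is a positive constant times $\int_{\Gamma\backslash\HH^\ell}v^{\kk}\overline f\theta\,d\mu$.

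By \eqref{eq:adelic}, the last integral therefore equals $C\,\cK(z_1,z_2)$ for some constant $C$. Multiply by $\phi_B(\sigma_{z_1})$ and integrate over $\Gamma'\backslash\HH$. Lemma \ref{lem:back} shows that $C$ is the ratio of the squared Petersson norms of $f$ and $f_B$, which is $1$.
\end{proof}

\end{document}
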